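# Thurston's asymmetric metric beyond Anosov length functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carvajales, Dai, Pozzetti and Wienhard showed that Thurston's formula, normalized by entropy, defines an asymmetric metric on Zariski dense $\Theta$-Anosov representations when the length functional lies in the subspace $\mathfrak a_\Theta^*$. We replace this subspace by a cone of full dimension, and show that in $\mathrm{PSO}(2,q)$, $q\ge4$, the result fails just outside the cone. This answers their question on anti-de Sitter quasi-Fuchsian representations and gives a Thurston metric on Zariski dense maximal representations. The theorem also covers groups with no Anosov representation, including all Zariski dense groups dividing a non-strictly convex domain. The proof is a second moment argument on a semigroup and uses no flow or Patterson–Sullivan measure.

## 1. Introduction

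### Setting

Let $\Gamma$ be a countable group. Let $G$ be the group of real points of a connected adjoint semisimple $\mathbb R$-group without compact factors. We write $\mathfrak a$ for a Cartan subspace, $\Pi$ for the simple roots, $\omega_\alpha$ for the fundamental weights and $\iota$ for the opposition involution. The Cartan and Jordan projections are $\mu$ and $\lambda$, the full flag manifold is $\mathcal F$, and the Iwasawa cocycle is $\sigma:G\times\mathcal F\to\mathfrak a$.

Let $\rho:\Gamma\to G$ be Zariski dense and let $\varphi\in\mathfrak a^*$. We usually write $\gamma$ for $\rho(\gamma)$. Put
$$\ell(\gamma)=\varphi(\mu(\gamma)),\qquad L(\gamma)=\varphi(\lambda(\gamma)),$$
$$\delta=\delta^\varphi=\inf\Big\{s>0:\sum_{\gamma}e^{-s\ell(\gamma)}<\infty\Big\},\qquad h=\limsup_{T\to\infty}\frac1T\log\#\{[\gamma]:L(\gamma)\le T\}.$$
We have $\delta>0$, since $\Gamma$ contains a free group of rank two. If $\delta<\infty$, then $\ell$ has finite sublevel sets and $L\ge0$.

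The pair $(\rho,\varphi)$ is *divergent* if $\delta<\infty$ and $\sum_\gamma e^{-\delta\ell(\gamma)}=\infty$. The functional $\varphi$ is *positive on the limit cone* if $L\ge c\|\lambda\|$ on $\Gamma$ for some $c>0$.

Primes refer to a second pair $(\rho',\varphi')$. For $\varphi'=\varphi$, define
$$d^\varphi(\rho,\rho')=\log\inf\{c>0:\ \delta'L'\le c\,\delta L\ \text{ on }\Gamma\}.$$
This is $\log\sup(\delta'L'/\delta L)$, ignoring ratios $0/0$. An isomorphism $\tau$ of algebraic groups induces a linear map $\tau_*$ with $\lambda\circ\tau=\tau_*\circ\lambda$. Let $\mathrm{Aut}(G,\varphi)$ be the group of automorphisms with $\varphi\circ\tau_*=\varphi$.

For nonempty $\Theta\subset\Pi$, put
$$\mathfrak a_\Theta^*=\operatorname{span}\{\omega_\alpha:\alpha\in\Theta\}\ \subset\ \mathcal C_\Theta=\Big\{\sum_{\alpha\in\Pi}c_\alpha\omega_\alpha:\ c_\alpha\le0\text{ for all }\alpha\notin\Theta\Big\}.$$
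The cone $\mathcal C_\Theta$ has nonempty interior in $\mathfrak a^*$ and contains every root of $\Theta$. By contrast, a root of $\Theta$ lies in $\mathfrak a^*_\Theta$ only if all its Dynkin neighbours lie in $\Theta$.

For $\Theta=\iota\Theta$, the representation $\rho$ is *$\Theta$-transverse* if two conditions hold. First, $\alpha(\mu(\gamma))\to\infty$ for every $\alpha\in\Theta$ as $\gamma$ leaves finite sets. Second, distinct points of the limit set in the partial flag manifold $\mathcal F_\Theta$ are transverse. A $\Theta$-Anosov representation is $(\Theta\cup\iota\Theta)$-transverse, and so are its restrictions to subgroups.

### Previous results

The main theorem of Carvajales–Dai–Pozzetti–Wienhard [CDPW, Theorem 1.1] assumes that $G$ is simple, that $\varphi\in\mathfrak a_\Theta^*$, and that automorphisms preserving $\varphi$ are inner. It states that $d^\varphi$, normalized by $h$, is a possibly asymmetric metric on conjugacy classes of Zariski dense $\Theta$-Anosov representations with $\varphi$ positive on the limit cone. Rank-one predecessors are due to Thurston, Burger [Bu] and Guéritaud–Kassel [GK].

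Separation of points is closely tied to strict convexity of $\varphi\mapsto\delta^\varphi$. Canary–Zhang–Zimmer [CZZ] proved strict convexity within $\mathfrak a_\Theta^*$ for transverse groups, at divergent functionals. Kim–Zimmer [KZ, §10] recently allowed the direction of variation to leave $\mathfrak a_\Theta^*$. These are the strongest results I know. In both, the group is transverse and $\varphi$ itself lies in $\mathfrak a_\Theta^*$. I claim no novelty for that case.

### New results

Let $\Lambda\subset\mathcal F$ be the limit set of $\rho(\Gamma)$. We replace the Anosov hypothesis and the hypothesis $\varphi\in\mathfrak a_\Theta^*$ by divergence and the following local condition on $(\rho,\varphi)$.

> **(R)** There are open sets $U^-,U^+\subset\mathcal F$, both meeting $\Lambda$, and a constant $C$, such that
> $$\min\{\ell(\gamma),\ell(\gamma^{-1})\}\le|\varphi(\sigma(\gamma,\xi^+))|+C$$
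> whenever $\gamma\in\Gamma$ and both $(\xi^-,\xi^+)$ and $(\gamma\xi^-,\gamma\xi^+)$ lie in $(U^-\cap\Lambda)\times(U^+\cap\Lambda)$.

**Theorem 1.** *Let $G,G'$ be simple and let $\rho:\Gamma\to G$, $\rho':\Gamma\to G'$ be Zariski dense. Assume that $(\rho,\varphi)$ is divergent and satisfies (R). Of $(\rho',\varphi')$ assume only that $\delta'<\infty$. If $\delta'L'\le\delta L$, then there is an isomorphism $\tau:G\to G'$ with $\rho'=\tau\circ\rho$ and $\delta'\varphi'\circ\tau_*=\delta\varphi$.*

*Consequently, $d^\varphi$ is a possibly asymmetric metric, with values in $[0,\infty]$, on the $\mathrm{Aut}(G,\varphi)$-classes of Zariski dense $\rho$ for which $(\rho,\varphi)$ is divergent and satisfies (R).*

**Theorem 2.** *Let $\rho$ be Zariski dense. Condition (R) holds in each of the following cases.*

* *(a) $\rho$ is $\Theta$-transverse and $\varphi\in\mathcal C_\Theta$.*
* *(b) $G=\mathrm{PGL}_d(\mathbb R)$, $\varphi\in\mathcal C_{\{\alpha_1,\alpha_{d-1}\}}$, and $\rho(\Gamma)$ preserves a properly convex domain $\Omega$ containing the open axis of some biproximal element of $\rho(\Gamma)$.*
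* *(c) $\varphi=\alpha$ is a simple root whose Weyl orbit meets $\Pi$ only in $\{\alpha,\iota\alpha\}$. This includes every simple root in rank two.*

*Suppose that $\varphi$ is positive on the limit cone and that one of the following holds.*

* *(A) $\rho$ is $\Theta$-Anosov and $\varphi\in\mathcal C_\Theta$.*
* *(B) $G=\mathrm{PGL}_d(\mathbb R)$ with $d\ge3$, $\varphi\in\mathcal C_{\{\alpha_1,\alpha_{d-1}\}}$, and $\Gamma$ acts through $\rho$ properly and cocompactly on a properly convex domain.*

*Then $(\rho,\varphi)$ is divergent, satisfies (R), and has $h=\delta$. The distance $d^\varphi$ between any two such representations is finite.*

Case (A) extends [CDPW, Theorem 1.1] from $\mathfrak a_\Theta^*$ to $\mathcal C_\Theta$ with no additional hypothesis. Case (B) removes strict convexity from [CDPW, Theorem 1.2] for Zariski dense representations. It includes Benoist's examples [Be2], where $\Gamma$ contains $\mathbb Z^2$ and so has no Anosov representation.

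Theorem 1 rests on the following strict convexity statement.

**Theorem 3.** *Let $G$ be semisimple and $\rho$ Zariski dense. Assume (R) and $\sum_\gamma e^{-\ell(\gamma)}=\infty$. If $\psi\in\mathfrak a^*$ satisfies $\delta^{\varphi+\psi}\le1$ and $\delta^{\varphi-\psi}\le1$, then $\psi=0$.*

For $G=\mathrm{PSO}(2,q)$, use coordinates in which $\mathfrak a^+=\{v_1\ge v_2\ge0\}$ and $\alpha_1=v_1-v_2$.

**Corollary 4.** *Thurston's unnormalized formula $\log\sup_\gamma L'(\gamma)/L(\gamma)$ defines a possibly asymmetric metric on each of the following spaces, taken modulo automorphisms of $G$.*

1. *All AdS-quasi-Fuchsian representations into $\mathrm{PO}_0(2,q)$ of the fundamental group of a closed hyperbolic $q$-manifold, $q\ge3$, with $\varphi$ the unstable Jacobian $J=(q-1)v_1-v_2$.*
2. *Zariski dense maximal representations of a closed surface group into a classical simple Hermitian group of tube type, with $\varphi$ the root defining the Shilov boundary.*
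3. *Zariski dense $\Theta$-positive representations of a closed surface group into $\mathrm{PO}_0(p,q)$, $2\le p<q$, with $\varphi=\alpha_{p-1}$.*

Item 1 answers the question left open at the end of [CDPW, §8.2]. Item 3 supplies the one root of $\Theta$ missing from [CDPW, §8.3].

Neither the cone condition nor divergence can be dropped.

**Theorem 5.** *Let $G=\mathrm{PSO}(2,q)$ with $q\ge4$, let $\Theta=\{\alpha_1\}$, and let $\varphi_\kappa=v_1+\kappa v_2$. Thus $\varphi_\kappa\in\mathcal C_\Theta$ exactly when $\kappa\le0$.*

1. *For every $\kappa>0$, some free group has Zariski dense $\Theta$-Anosov representations $\rho,\rho'$ with $\delta=\delta'$, $h=h'$ and $d^{\varphi_\kappa}(\rho,\rho')=0$, but $L\ne L'$.*
2. *For $\kappa=0$, some countable free group has Zariski dense $\Theta$-transverse representations with $\delta=\delta'<\infty$ and $d^{\varphi_0}(\rho,\rho')=0$, but $L\neq L'$.*

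So for $\kappa\ge-1$, the function $d^{\varphi_\kappa}$ is a metric on the Zariski dense $\Theta$-Anosov representations of every group if and only if $\kappa\le0$.

I make no claim about continuity of $d^\varphi$, or about an associated Finsler norm, outside the setting of [CDPW].

The semigroup construction below follows ideas of Abels–Margulis–Soifer [AMS], Benoist [Be1] and Quint [Q]. Bounding weights by means of free semigroups is a form of Kraft's inequality, used for Kleinian groups in [DPPS]. The passage to $G\times G'$ is the method of Dal'Bo–Kim [DK]. The sign condition defining $\mathcal C_\Theta$ is motivated by Falconer's singular value function, as used in [PSW].

## 2. A semigroup on which the Cartan projection is almost additive

We use two standard groups of facts.

**(F1)** (Tits; see [BQ, Chapter 6].) For each $\alpha\in\Pi$ there are an irreducible representation $V_\alpha$ with a Euclidean norm and a positive multiple $\chi_\alpha$ of $\omega_\alpha$ with the following properties. Each flag $\xi$ determines, equivariantly, a line $\xi_\alpha$ and a hyperplane $\xi^\alpha$ in $V_\alpha$, and
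$$\log\|g\|_{V_\alpha}=\chi_\alpha(\mu(g)),\qquad \log\frac{\|gx\|}{\|x\|}=\chi_\alpha(\sigma(g,\xi))\quad(0\neq x\in\xi_\alpha).$$
The maps $\xi\mapsto(\xi_\alpha)_\alpha$ and $\xi\mapsto(\xi^\alpha)_\alpha$ are embeddings. Flags $\xi,\zeta$ are transverse exactly when $\xi_\alpha\not\subset\zeta^\alpha$ for all $\alpha$.

An element $g$ is loxodromic when it is proximal in every $V_\alpha$. Its attracting lines and repelling hyperplanes are then $(g^+)_\alpha$ and $(g^-)^\alpha$ for transverse flags $g^\pm$, and $\sigma(g,g^+)=\lambda(g)$.

In particular, $\omega_\alpha\circ\mu$ is subadditive and dominates both $\omega_\alpha\circ\lambda$ and $\omega_\alpha\circ\sigma(\cdot,\xi)$. Also, $\mu(fgf')-\mu(g)$ is bounded when $f,f'$ range over a compact set.

**(F2)** (Benoist [Be1].) For Zariski dense $\rho$, the set $\Lambda$ is the unique minimal closed invariant subset of $\mathcal F$. The pairs $(g^-,g^+)$, for loxodromic $g\in\rho(\Gamma)$, form a dense subset of $\Lambda\times\Lambda$. The set $\lambda(\rho(\Gamma))$ spans $\mathfrak a$.

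Call a pair of open sets $(U^-,U^+)$ a *window* if both meet $\Lambda$ and every flag of $\overline{U^-}$ is transverse to every flag of $\overline{U^+}$. By (F2), any two open sets meeting $\Lambda$ can be shrunk to a window. Condition (R) survives shrinking.

Given a window, put
$$S=\{g\in\Gamma:\ gU^+\subset U^+,\ g^{-1}U^-\subset U^-\}.$$
This is a semigroup containing $1$. Let $S_0$ be the set of loxodromic $g\in S$ with $g^\pm\in U^\pm$.

**Lemma 6.**

1. *Uniformly for $g,g'\in S$ and $\xi\in U^+$,*
$$\sigma(g,\xi)=\mu(g)+O(1),\qquad \mu(gg')=\mu(g)+\mu(g')+O(1),\qquad\lambda(g)=\mu(g)+O(1).$$
2. *There is a finite set $E\subset\Gamma$ such that $E\gamma E$ meets $S_0$ for every $\gamma\in\Gamma$.*

*Proof.* (1) Fix $\alpha$. Consider unit vectors $x\in\xi_\alpha$ with $\xi\in U^+$, and unit covectors $y$ with kernel $\zeta^\alpha$ for some $\zeta\in U^-$. There is $c>0$ with $|y(x)|\ge c$ for all of them. For $g\in S$, the normalizations of $gx$ and $y\circ g$ are again of this form. Hence
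$$\|gx\|\asymp|y(gx)|\asymp\|y\circ g\|.$$
So the norms $\|gx\|$ for different $x$ are uniformly comparable. These vectors $x$ span $V_\alpha$, because $U^+$ is open and $V_\alpha$ is irreducible. Therefore $\|gx\|\asymp\|g\|$, which is the first estimate. The second follows from the cocycle identity. The third follows by applying the second to powers.

(2) Choose a loxodromic $a\in\Gamma$ with $a^\pm\in U^\pm$. Up to sign, $a^n/\|a^n\|$ converges in $\mathrm{End}(V_\alpha)$ to a rank-one map $e_\alpha\otimes e_\alpha^*$, with image $(a^+)_\alpha$ and kernel $(a^-)^\alpha$.

Let $(z_\alpha)_\alpha$ be a tuple of norm-one endomorphisms. By irreducibility and Zariski density there is $f'\in\Gamma$ with $z_\alpha f'e_\alpha\ne0$ for all $\alpha$. For the same reason there is then $f\in\Gamma$ with $e_\alpha^*(fz_\alpha f'e_\alpha)\ne0$ for all $\alpha$. The space of tuples is compact. So there are $c>0$ and finitely many pairs $(f,f')$ such that, for each $\gamma$, one of the pairs satisfies
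$$|e_\alpha^*(f\gamma f'e_\alpha)|\ge c\|f\gamma f'\|_{V_\alpha}\quad\text{for all }\alpha.$$
Then $a^nf\gamma f'a^n$ converges projectively to $e_\alpha\otimes e_\alpha^*$, uniformly in $\gamma$. Any element close enough to these maps is loxodromic with fixed flags near $a^\pm$. It sends $\overline{U^+}$ near $a^+$, and its inverse sends $\overline{U^-}$ near $a^-$. Thus one large $n$ gives $a^nf\gamma f'a^n\in S_0$ for all $\gamma$. ∎

In particular,
$$\text{every }\mu(\gamma)\text{ lies within a uniformly bounded distance of }\lambda(\rho(\Gamma)).\tag{1}$$

## 3. Proof of Theorem 3

Put $\eta(\gamma)=\psi(\mu(\gamma))$. We will show that $\eta$ is bounded on $S$. The idea is that $\eta$ has uniformly small tails for the Poincaré weights, while any fixed element of $S$ occurs as a factor with probability bounded below.

By Cauchy–Schwarz, $P(s)=\sum_\gamma e^{-s\ell(\gamma)}$ is finite for $s>1$. Hence $\ell$ is bounded below and has finite sublevel sets. By hypothesis, $P(s)\to\infty$ as $s\downarrow1$.

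Fix a window for which (R) holds, and let $S$ be its semigroup. For $s\in(1,2]$ put
$$w(\gamma)=e^{-s\ell(\gamma)},\qquad Z=\sum_{g\in S}w(g),\qquad \mathbb P_s(Y)=\frac1Z\sum_{g\in Y}w(g)\quad(Y\subset S).$$
Implied constants below are independent of $s$ and of all group elements. By Lemma 6 we have $Z\asymp P(s)$, so $Z\to\infty$ as $s\downarrow1$. Also $\ell$ and $\eta$ are additive on $S$ up to a bounded error, so $w(gg')\asymp w(g)w(g')$ on $S$.

**Step 1: overlaps.** For $g,g'\in S$, write $g\sim g'$ if $gS\cap g'S\ne\emptyset$. This relation is reflexive and symmetric. We claim that if $g\sim g'$ and $k=g^{-1}g'$, then
$$\min\{\ell(k),\ell(k^{-1})\}\le|\ell(g')-\ell(g)|+O(1).\tag{2}$$

Write $gu=g'u'$ with $u,u'\in S$, so that $k=uu'^{-1}$. Fix $\xi^\pm\in U^\pm\cap\Lambda$. The element $k$ sends $(g'^{-1}\xi^-,u'\xi^+)$ to $(g^{-1}\xi^-,u\xi^+)$, and both pairs lie in $(U^-\cap\Lambda)\times(U^+\cap\Lambda)$. By Lemma 6,
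$$\sigma(k,u'\xi^+)=\sigma(u,\xi^+)-\sigma(u',\xi^+)=\mu(u)-\mu(u')+O(1)=\mu(g')-\mu(g)+O(1).$$
So (R) gives (2).

Two consequences hold for every $g\in S$:
$$\sum_{g'\sim g,\ \ell(g')\ge\ell(g)}w(g')\ \lesssim\ w(g)\sum_{k\in\Gamma}\big(w(k)+w(k^{-1})\big)\ \lesssim\ w(g)Z,\tag{3}$$
$$\#\{g'\sim g:\ |\ell(g')-\ell(g)|\le R\}\le n(R),\tag{4}$$
where $n(R)<\infty$ does not depend on $g$.

**Step 2: independent sets have bounded weight.** Call $A\subset S$ *independent* if no two distinct elements of $A$ are related by $\sim$. We claim that, uniformly over finite independent sets,
$$\sum_{g\in A}e^{-\ell(g)+|\eta(g)|}\lesssim1.\tag{5}$$

The product map $A^m\to\Gamma$ is injective. Indeed, equal products have related, hence equal, first factors, and these can be cancelled. Let $f$ be $\ell+\eta$ or $\ell-\eta$, and let $C$ bound its additivity error on $S$. For all $m$ and all $s>1$,
$$\Big(e^{-sC}\sum_{g\in A}e^{-sf(g)}\Big)^m\le\sum_{\gamma\in\Gamma}e^{-sf(\gamma)}<\infty.$$
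Hence $\sum_Ae^{-sf}\le e^{sC}$. Letting $s\downarrow1$ and adding the two choices of $f$ gives (5).

**Step 3: tails.** We claim that, uniformly in $s$ and in $K\geq0$,
$$\mathbb P_s(|\eta|\ge K)\lesssim e^{-K/2}.\tag{6}$$

For $x\in S$, let $N(x)=\#\{g\sim x:\ell(g)\le\ell(x)\}$. Summing (3) over $g$ gives $\sum_xN(x)w(x)\lesssim Z^2$. By Markov's inequality, $\mathbb P_s(N>n)\lesssim Z/n$ for every real $n\ge1$.

Consider the graph on $\{N\le n\}$ joining distinct related elements. Assign each edge to an endpoint where $\ell$ is largest. Then any $m$ vertices span at most $(n-1)m$ edges, so every finite subgraph has a vertex of degree at most $2n-2$. By greedy colouring, every finite subset of $\{N\le n\}$ is a union of at most $2n$ independent sets.

Since $\ell$ is bounded below, $w\lesssim e^{-\ell}$. So (5) gives $\sum_{N(x)\le n}w(x)e^{|\eta(x)|}\lesssim n$, and therefore
$$\mathbb P_s(|\eta|\ge K)\lesssim\frac Zn+\frac{ne^{-K}}Z.$$
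Take $n=Ze^{K/2}$, which is at least $1$ because $1\in S$. This proves (6).

**Step 4: second moment.** By (6), fix $K$ such that $X=\{g\in S:|\eta(g)|\le K\}$ has $\mathbb P_s(X)\ge\frac12$ for all $s$. Fix any $t\in S$, and put
$$r(x)=\#\{(g,u)\in X^2:\ x=gtu\},\qquad M_j=\sum_{x\in S}r(x)^jw(x).$$
Then $M_1\asymp w(t)Z^2$.

The sum $M_2$ runs over solutions of $gtu=g'tu'$, each weighted by $w(g'tu')\asymp w(g')w(t)w(u')$. At the cost of a factor $2$, assume $\ell(g)\le\ell(g')$. A solution is determined by $(g,g',u')$, and it satisfies $g'\sim gt$. Summing over $u'$ gives
$$M_2\lesssim w(t)Z\sum_{g\in S}\ \sum_{g'\sim gt,\ \ell(g')\ge\ell(g)}w(g').$$

In the inner sum, the terms with $\ell(g')\ge\ell(gt)$ contribute $\lesssim w(g)w(t)Z$, by (3). The other terms satisfy $\ell(g)\le\ell(g')<\ell(gt)$, so $|\ell(g')-\ell(gt)|\le\ell(t)+O(1)$. By (4) there are at most $n_t$ of them, with $n_t$ independent of $g$ and $s$. Each is at most $w(g)$. Thus
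$$M_2\lesssim w(t)^2Z^3+n_t\,w(t)Z^2.$$
By Cauchy–Schwarz,
$$\mathbb P_s(r>0)\ge\frac{M_1^2}{ZM_2}\gtrsim\Big(1+\frac{n_t}{w(t)Z}\Big)^{-1}.$$
For fixed $t$, we have $w(t)Z\to\infty$ as $s\downarrow1$. So there is $c>0$, **independent of $t$**, such that $\mathbb P_s(r>0)\ge c$ once $s$ is close enough to $1$.

If $r(x)>0$, then $|\eta(x)|\ge|\eta(t)|-2K-O(1)$. Comparing with (6), we see that $|\eta(t)|$ is bounded independently of $t\in S$.

By Lemma 6(2), $\eta$ is bounded on $\Gamma$. Hence $\psi(\lambda(\gamma))=\lim_n\eta(\gamma^n)/n=0$ for all $\gamma$, and (F2) gives $\psi=0$. ∎

*Remark.* Some hypothesis such as (R) is needed. Take a cocompact lattice in a simple group of rank at least two, and let $2\varrho$ be the sum of the positive roots with multiplicity. The number of $\gamma$ with $\mu(\gamma)$ within a fixed large distance of $v\in\mathfrak a^+$ is comparable to $e^{2\varrho(v)}$. For $\alpha\in\Pi$, the functionals $\varphi=2\varrho+\alpha$ and $\psi=\alpha$ therefore satisfy all the other hypotheses of Theorem 3.

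## 4. Proof of Theorem 1

We first record a consequence of Theorem 3.

$(*)$ *Consider a Zariski dense representation into a semisimple group, and functionals $\Phi,\Phi'$ with critical exponent $1$. Suppose $\Phi$ is divergent and satisfies (R). If $\Phi'\circ\lambda\le\Phi\circ\lambda$ on $\Gamma$, then $\Phi'=\Phi$.*

To see this, put $\psi=\Phi-\Phi'$. By (1), $\psi\circ\mu$ is bounded below on $\Gamma$, so $\delta^{\Phi+\psi}\le1$. Also $\delta^{\Phi-\psi}=1$. Theorem 3 gives $\psi=0$.

Now assume $\delta'L'\le\delta L$. The groups $G$ and $G'$ are simple and adjoint. By Goursat's lemma, the Zariski closure of $(\rho,\rho')(\Gamma)$ is either $G\times G'$ or the graph of an isomorphism $\tau$.

Suppose it is $G\times G'$. Regard $\Phi=\delta\varphi$ and $\Phi'=\delta'\varphi'$ as functionals on $\mathfrak a\oplus\mathfrak a'$. By (F2), the limit set of $(\rho,\rho')$ projects onto $\Lambda$. So $\Phi$ satisfies (R), with the open sets $U^\pm\times\mathcal F'$. Then $(*)$ gives $\Phi=\Phi'$. This is impossible, since they are nonzero functionals on different summands.

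Hence $\rho'=\tau\circ\rho$. The difference $\mu(\tau g)-\tau_*\mu(g)$ is bounded, so $(\rho',\varphi')$ and $(\rho,\varphi'\circ\tau_*)$ have the same lengths and the same critical exponent. Applying $(*)$ in $G$ gives $\delta'\varphi'\circ\tau_*=\delta\varphi$.

For the last assertion, take $G'=G$ and $\varphi'=\varphi$. The triangle inequality and invariance under $\mathrm{Aut}(G,\varphi)$ are immediate. If $d^\varphi(\rho,\rho')\le0$, then $\delta'L'\le\delta L$, and the first part gives $\delta'L'=\delta L$. This function is nonzero, so the distance is $0$. Finally, $\tau_*$ is an isometry for the Killing form. So $\delta'\varphi\circ\tau_*=\delta\varphi$ forces $\delta'=\delta$ and $\tau\in\mathrm{Aut}(G,\varphi)$. ∎

## 5. Proof of Theorem 2

The cone enters only through the following observation, which is immediate from its definition.

**Lemma 7.** *Let $\varphi\in\mathcal C_\Theta$ and $u,v\in\mathfrak a$. Suppose $\omega_\alpha(u-v)\ge0$ for all $\alpha\in\Pi$, and $\omega_\alpha(u-v)\le C$ for $\alpha\in\Theta$. Then $\varphi(u)\le\varphi(v)+C'$, where $C'$ depends only on $C$ and $\varphi$.*

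### Case (a)

We use the standard convergence property, which follows from the Cartan decomposition (see [CZZ]). Every sequence of distinct elements has a subsequence $\gamma_n$ for which there are limit points $x,y\in\mathcal F_\Theta$ with the following property. If the projections of $\xi_n\in\mathcal F$ to $\mathcal F_\Theta$ converge to a flag transverse to $y$, then the projections of $\gamma_n\xi_n$ converge to $x$, and
$$\omega_\alpha\big(\mu(\gamma_n)-\sigma(\gamma_n,\xi_n)\big)=O(1)\qquad(\alpha\in\Theta).$$
The same holds for $\gamma_n^{-1}$, with $x$ and $y$ exchanged.

Take any window, and suppose that $\gamma_n,\xi_n^\pm$ violate (R) with $C=n$. Then $\gamma_n$ leaves every finite set. Pass to a subsequence as above along which the projections of $\xi_n^\pm$ and of $\gamma_n\xi_n^\pm$ converge, to limit points $z^\pm$ and $\hat z^\pm$ respectively. By the definition of a window, $z^+\ne z^-$ and $\hat z^+\ne\hat z^-$.

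If $z^+\ne y$, these two points are transverse. Lemma 7 gives $\ell(\gamma_n)\le\varphi(\sigma(\gamma_n,\xi_n^+))+O(1)$, a contradiction.

If $z^+=y$, then $z^-\ne y$. So $\hat z^-=x$, and $\hat z^+\ne x$. Lemma 7 now gives
$$\ell(\gamma_n^{-1})\le\varphi(\sigma(\gamma_n^{-1},\gamma_n\xi_n^+))+O(1)=-\varphi(\sigma(\gamma_n,\xi_n^+))+O(1),$$
again a contradiction.

### Cases (b) and (c)

The group $G$ acts transitively on transverse pairs of flags, with stabilizer $M\exp\mathfrak a$, where $M$ is compact. Suppose $(\xi^-,\xi^+)$ and its image under $\gamma$ lie in a given window. Then
$$\gamma=k\,m\,e^v\,k'^{-1},\qquad v=\sigma(\gamma,\xi^+)+O(1).\tag{7}$$
Here $m\in M$, the elements $k,k'$ lie in a fixed compact set, and $k'$ sends the standard pair to $(\xi^-,\xi^+)$. In particular, $\mu(\gamma)$ is within bounded distance of the dominant Weyl conjugate of $v$.

*Case (c).* By (7), $|\alpha(v)|=\beta(\mu(\gamma))+O(1)$ for some positive root $\beta$ in the Weyl orbit of $\alpha$. The usual induction on height shows that $\beta$ is conjugate to a simple root in its support. That root is $\alpha$ or $\iota\alpha$. So $\beta(\mu(\gamma))\ge\min\{\ell(\gamma),\ell(\gamma^{-1})\}$, which gives (R).

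*Case (b).* Let $\widehat\Omega\subset\mathbb R^d$ be a convex cone over $\Omega$. Lift elements of $\rho(\Gamma)$ to matrices of determinant $\pm1$ preserving it. For $p$ in a compact subset of $\widehat\Omega$,
$$\|\gamma\|\lesssim\|\gamma p\|.\tag{8}$$
Indeed, choose a linear form $f$ comparable to the norm on $\widehat\Omega$, and $\varepsilon>0$ such that $p\pm\varepsilon e\in\widehat\Omega$ for all unit vectors $e$. Then $\|\gamma(p\pm\varepsilon e)\|\lesssim f(\gamma(p\pm\varepsilon e))\le2f(\gamma p)$, and (8) follows.

By (F2), the projection of $\Lambda$ to projective space lies in $\overline\Omega$. This projection is closed and invariant and spans $\mathbb R^d$, so it contains both endpoints of the given axis. For limit flags $\xi^\pm$, let $x^\pm$ be the unit vectors in the closure of $\widehat\Omega$ spanning their lines. Choose a window so close to these endpoints that $x^++x^-$ stays in a compact subset of $\widehat\Omega$ for $\xi^\pm\in U^\pm\cap\Lambda$.

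In (7) we have $\|\gamma x^+\|\asymp e^{v_1}$ and $\|\gamma x^-\|\asymp e^{v_d}$. Apply (8) to $\gamma$ and to $\gamma^{-1}$. This gives
$$\omega_1(\mu(\gamma))\le\max(v_1,v_d)+O(1),\qquad\omega_{d-1}(\mu(\gamma))\le\max(-v_1,-v_d)+O(1).$$
If $v_1\ge v_d$, the two maxima are $\omega_1(v)$ and $\omega_{d-1}(v)$. Lemma 7 then gives $\ell(\gamma)\le\varphi(\sigma(\gamma,\xi^+))+O(1)$. Otherwise the same argument applies to $\gamma^{-1}$ and $-v$. This proves (R).

### Cases (A) and (B)

In case (A), condition (R) follows from (a), since $\mathcal C_\Theta\subset\mathcal C_{\Theta\cup\iota\Theta}$.

In case (B), Zariski density implies that the domain $\Omega$ is irreducible and not symmetric. Zimmer [Z, Theorem 1.4] proved that a group dividing such a domain contains a biproximal element whose open axis lies in $\Omega$. So (b) applies. In this case put $\Theta=\{\alpha_1,\alpha_{d-1}\}$.

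Let $Y$ be a Cayley graph in case (A), and $\Omega$ with its Hilbert metric in case (B). Fix $o\in Y$ and put $|\gamma|=d_Y(o,\gamma o)$. The following three properties hold.

* (i) $\|\mu(\gamma)\|\ge c|\gamma|-C$ for some $c>0$.
* (ii) If $|gg'|\ge|g|+|g'|-D$, then $\omega_\alpha(\mu(g)+\mu(g')-\mu(gg'))\le C_D$ for $\alpha\in\Theta$.
* (iii) Every conjugacy class contains a $\gamma$ with $\omega_\alpha(\mu(\gamma)-\lambda(\gamma))\le C$ for $\alpha\in\Theta$.

In case (A), (i) follows from the definition of Anosov. Property (ii) is the standard coarse additivity along geodesics; it follows from [BPS, Lemma 2.5] applied in $V_\alpha$. For (iii), take $\gamma$ shortest in its conjugacy class. Outside finitely many classes, the powers of $\gamma$ lie in order on a uniform quasigeodesic. Then (ii) gives $\omega_\alpha(\mu(\gamma^n))\ge n(\omega_\alpha(\mu(\gamma))-C)$, and (iii) follows.

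In case (B), put $H=\omega_1+\omega_{d-1}$. By [DGK, Proposition 10.1] and [CLT, Proposition 2.1],
$$2|\gamma|=H(\mu(\gamma))+O(1),\qquad 2\inf_{y\in\Omega}d_Y(y,\gamma y)=H(\lambda(\gamma)).$$
With cocompactness, these give (i), and they give (ii) and (iii) with $H$ in place of $\omega_\alpha$. The contributions of $\omega_1$ and $\omega_{d-1}$ are both nonnegative, so each is bounded.

**Finiteness.** Positivity on the limit cone, (1) and (i) give $\ell(\gamma)\ge c'|\gamma|-C'$ with $c'>0$. Hence $\delta<\infty$. Moreover $L$ is comparable to the stable word length, so $d^\varphi$ is finite between two such representations.

**Divergence.** Suppose every point of $Y$ is within distance $D$ of $\Gamma o$. Cut a geodesic from $o$ to $\gamma o$ at multiples of $n$, and choose nearby orbit points. This writes $\gamma=g_1\cdots g_mg_{m+1}$, where $|g_{m+1}|\le n+D$ and $g_1,\dots,g_m$ lie in the finite set
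$$A_n=\{g:\ n-2D\le|g|\le n+2D\}.$$
By (ii) and Lemma 7,
$$\ell(\gamma)\ge\sum_i\ell(g_i)-C_1m,$$
with $C_1$ independent of $n$.

If the Poincaré series converged at $\delta$, we could choose $n$ with $e^{\delta C_1}\sum_{A_n}e^{-\delta\ell}<1$. This inequality persists when $\delta$ is replaced by some $s<\delta$. Summing over $m$, the Poincaré series would converge at $s$, a contradiction.

**The equality $h=\delta$.** By (iii) and Lemma 7, each conjugacy class has a representative with $\ell\le L+O(1)$. So $h\le\delta$.

For the reverse inequality, fix a window satisfying (R) and let $g\in S_0$. Then $L(g)>0$, since otherwise $\ell(g^n)$ would be bounded. We claim that $g$ has $O(1+L(g))$ conjugates in $S_0$.

If $kgk^{-1}\in S_0$, then $kg^\pm\in U^\pm$. Put $b(k)=\varphi(\sigma(k,g^+))$. Replacing $k$ by $kg^n$ adds $nL(g)$ to $b(k)$, so we may assume $b(k)\in[0,L(g)]$. Suppose two such conjugators satisfy $|b(k)-b(k')|\le1$. Apply (R) to $k'k^{-1}$ and the flags $kg^\pm$. It shows that $k'k^{-1}$ lies in a finite set independent of $g$. This proves the claim.

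For $s>h$, Lemma 6 now gives
$$\sum_{\Gamma}e^{-s\ell}\lesssim\sum_{S_0}e^{-sL}\lesssim\sum_{[\gamma]}(1+L(\gamma))e^{-sL(\gamma)}<\infty.$$
Hence $\delta\le h$. ∎

## 6. Proof of Corollary 4

In all three cases the representations are $\Theta$-Anosov (see [CDPW, §4.3 and §8]). In items 2 and 3, $\varphi$ is a root in $\Theta$. In item 1, $\Theta=\{\alpha_1\}$ and $J=\alpha_1+(q-2)v_1$. So in each case $\varphi$ lies in $\mathcal C_\Theta$ and is positive on the limit cone. The restricted Dynkin diagrams have no symmetries, so every automorphism preserves $\varphi$.

Pozzetti–Sambarino–Wienhard proved that $\delta^\varphi=1$ for the Zariski dense representations in all three cases ([PSW, Theorem A] and its applications to maximal and positive representations). Theorems 1 and 2 therefore prove the corollary for Zariski dense representations.

It remains to treat the other representations in item 1. By Glorieux–Monclair [GM, Proposition 1.4], they are Fuchsian: they preserve a totally geodesic $\mathbb H^q$ and act cocompactly on it. Then $L$ is $q-1$ times hyperbolic translation length, so again $\delta=1$. On a finite index subgroup, such a representation is a Zariski dense Anosov representation into $\mathrm{PSO}(1,q)$.

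Suppose $L'\le L$ and at least one of $\rho,\rho'$ is Fuchsian. Apply Theorem 1 on a finite index subgroup, which does not change the critical exponents. The groups $\mathrm{PSO}(1,q)$ and $\mathrm{PSO}(2,q)$ are not isomorphic, so both representations are Fuchsian. The stabilizer of $\mathbb H^q$ in $\mathrm{PO}_0(2,q)$ acts faithfully on $\mathbb H^q$. By Mostow rigidity, $\rho$ and $\rho'$ are therefore conjugate in $\mathrm{PO}(2,q)$. This gives both nonnegativity and separation. ∎

## 7. Proof of Theorem 5

We build an Anosov subgroup whose Poincaré series converges at its critical exponent. We then add a free generator whose length can vary without changing that exponent. We work in $\mathrm{SO}_0(2,q)$ and project to $G$.

Write $V=\mathbb R^{2,q}=V_1\oplus V_2\oplus V_3$ orthogonally, where $V_1,V_2$ have signature $(+,-,-)$ and $V_3$ is negative definite. Fix $\kappa>0$.

**Step 1: a convergent Anosov subgroup.** Choose $k\ge5$ with $\kappa\log(2k-5)>2\log3$. Let $F$ be free on $x_1,\dots,x_k$. Let $\gamma\mapsto\bar\gamma$ be the map onto $F_2=\langle x_1,x_2\rangle$ that kills the other generators, and let $N$ be its kernel.

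Choose hyperbolic elements $c_1,\dots,c_k\in\mathrm{SO}_0(1,2)$ of translation length $1$, with disjoint pairs of fixed points. For a large integer $R$, define
$$j_1(x_i)=c_i^{2R}\ \ (\text{all }i),\qquad j_2(x_i)=c_i^R\ \ (i\le2),\qquad j_2(x_i)=1\ \ (i\ge3).$$
Let $j=(j_1,j_2)$ act on $V_1\oplus V_2$, and trivially on $V_3$. Let $D_i(\gamma)=\log\|j_i(\gamma)\|$, the displacement of the base point of $\mathbb H^2$. The usual Schottky estimates give
$$D_1(\gamma)=(2R+O(1))|\gamma|,\qquad D_2(\gamma)=(R+O(1))|\bar\gamma|,$$
where $|\cdot|$ is word length and the $O(1)$ terms are independent of $R$. For large $R$, it follows that $\mu(j\gamma)=(D_1(\gamma),D_2(\gamma))$ and that $j$ is $\{\alpha_1\}$-Anosov.

Let $s_0$ be the critical exponent of the Fuchsian group $j_1(N)$. Since $N\supset\langle x_3,\dots,x_k\rangle$, we have $s_0\ge\log(2k-5)/(2R+O(1))$. By the choice of $k$, we can fix $R$ so large that
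$$\sum_{y\in F_2}e^{-s_0\kappa D_2(y)}<\infty.\tag{9}$$

A normal subgroup of a Schottky group with nonamenable quotient has strictly smaller critical exponent [St]. A nonelementary normal subgroup of divergence type has the same exponent as the ambient Kleinian group [MY]. Hence $j_1(N)$ is of convergence type. Put
$$w=e^{-s_0D_1},\qquad P_y=\sum_{\bar\gamma=y}w(\gamma).$$
Thus $P_1<\infty$. The weight $w$ is invariant under inversion, and it is multiplicative on reduced products up to a bounded factor.

We claim that $P_y\lesssim P_1$ uniformly in $y$. For $y\ne1$, let $A_y$ be the set of reduced words with image $y$ having no proper prefix with image $y$. Put $W_y=\sum_{A_y}w$. Splitting a word at its first prefix with image $y$ gives $P_y\lesssim W_yP_1$.

Given $a\in A_y$ and $\gamma$ with $\bar\gamma=y^{-1}$, choose $x\in\{x_3,x_4,x_5\}$ so that $ax\gamma$ is reduced. This word lies in $N$ and determines $(a,\gamma)$. So $W_yP_{y^{-1}}\lesssim P_1$. Since $P_{y^{-1}}=P_y$, the two inequalities give $P_y^2\lesssim P_1^2$, proving the claim.

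Together with (9), this yields
$$Q:=\sum_{\gamma\in F}e^{-s_0\varphi_\kappa(\mu(j\gamma))}<\infty.\tag{10}$$

**Step 2: a flag in general position.** The representations $V$ and $\Lambda^2V$ play the role of the $V_\alpha$. In both, the hyperplane of a flag is the orthogonal complement of its line.

Choose an isotropic vector $p\in V_1$ whose line is outside the limit set of $j_1(F)$. Then
$$|\langle p,j_1(\gamma)p\rangle|\gtrsim e^{D_1(\gamma)}\qquad(\gamma\ne1).$$
Indeed, no $j_1(\gamma)$ with $\gamma\neq1$ fixes the line of $p$, and distinct isotropic lines of $V_1$ are not orthogonal. Moreover, projective limits of distinct elements $j_1(\gamma)$ have the form $\langle\cdot,p'\rangle p''$, with $p',p''$ in the limit set.

Choose $y\in V_1\cap p^\perp$ with $\langle y,y\rangle=-1$. Let $e\in V_2$ be the base point of $\mathbb H^2$, so $\langle e,e\rangle=1$. The vector $p$ and the bivector $\pi=p\wedge(y+e)$ define an isotropic flag $\zeta$. The Hodge star $\Lambda^2V_1\to V_1$ is an equivariant isometry sending $p\wedge y$ to $\pm p$. Therefore
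$$\langle\pi,j(\gamma)\pi\rangle=\langle p,j_1(\gamma)p\rangle\,\big(1+\cosh D_2(\gamma)\big).$$
The norms of $j(\gamma)$ on $V$ and $\Lambda^2V$ are $e^{D_1(\gamma)}$ and $e^{D_1(\gamma)+D_2(\gamma)}$. So in both representations
$$|\langle x',j(\gamma)x\rangle|\gtrsim\|j(\gamma)\|\qquad(\gamma\ne1)\tag{11}$$
for unit vectors $x,x'$ on the line of $\zeta$. The estimate persists for unit vectors on the lines of any two flags in a small neighbourhood $U$ of $\zeta$.

Choose a loxodromic $b$ with $b^\pm\in U$ that generates a Zariski dense subgroup of a maximal torus. Every nonzero power of $b$ does so too. Only finitely many proper connected algebraic subgroups contain this torus. Since $G$ is simple, a generic conjugate of each of them fails to contain $\mathrm{SO}(1,2)$, the Zariski closure of $j(N)$. After a small generic conjugation of $b$, the group $\langle j(N),b^n\rangle$ is therefore Zariski dense for every $n\ge1$.

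**Step 3: ping-pong.** Define $\rho_n$ on $\Gamma=F*\langle z\rangle$ by $\rho_n|_F=j$ and $\rho_n(z)=b^n$. Consider a word
$$g=\gamma_0z^{k_1}\gamma_1\cdots z^{k_m}\gamma_m,$$
with all $k_i\ne0$ and with $\gamma_i\ne1$ for $0<i<m$. For all large $n$,
$$\mu(\rho_ng)=\sum_i\mu(j\gamma_i)+n\sum_i|k_i|\,\lambda(b)+O(m),\tag{12}$$
with a constant independent of $n$. Note that $\lambda(b^{-1})=\lambda(b)$ in this group.

To prove (12), we estimate norms in $V$ and $\Lambda^2V$. The upper bound is submultiplicativity. For the lower bound, apply the factors in turn to a vector on the attracting line of $b^{k_m}$. By (11), each nontrivial $j\gamma_i$ expands vectors near the lines of $b^\pm$ by a definite fraction of its norm. It sends them a definite angle away from both repelling hyperplanes. The next factor $b^{nk_i}$ then expands by a definite fraction of its norm and returns the vector near its attracting line. This proves (12).

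Applying (12) to powers gives the same formula for $\lambda(\rho_ng)$ when $\gamma_0=1$ and $\gamma_m\ne1$.

By (12), $\rho_n$ is $\{\alpha_1\}$-Anosov for large $n$. By (10) and (12), its Poincaré series at $s_0$ is at most
$$\sum_{m\ge0}Q^{m+1}\Big(C\sum_{i\ne0}e^{-s_0n|i|\varphi_\kappa(\lambda(b))}\Big)^m,$$
which is finite for large $n$. The subgroup $N$ already has exponent $s_0$, so $\delta(\rho_n)=s_0$.

The same bound shows that $\sum e^{-s_0L}$ converges over the conjugacy classes not meeting $F$. Also $h(j)\ge s_0$. Indeed, each $\gamma\in N$ becomes cyclically reduced after appending one of $x_3,x_4,x_5$, and the resulting word has $L\le D_1(\gamma)+O(1)$. Its conjugacy class contains at most $|\gamma|+1$ cyclically reduced words. It follows that $h(\rho_n)=h(j)$ for all large $n$.

Finally, fix a large $n$ and put $\rho=\rho_{2n}$, $\rho'=\rho_n$. The formula for $\lambda$ gives $L'\le L$, with equality on $F$ and strict inequality at $z$. This proves part 1.

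For part 2, restrict $\rho_{2n}$ and $\rho_n$ to $N*\langle z\rangle$. The restrictions are Zariski dense and $\Theta$-transverse. Apply the same estimates to $\varphi_0$, with $P_1$ in place of $Q$. For large $n$, both exponents equal $s_0$. Moreover $L'\le L$, with equality on $N$ and strict inequality at $z$. ∎
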